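\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fa}{\mathfrak{a}}
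\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\Dcoh}{D_{\mathrm{coh}}}
\newcommand{\Dfg}{D^b_{\mathrm{fg}}}

\begin{document}

\title{Holonomic modules and direct images of prismatic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct image of a prismatic crystal under a proper morphism which is not smooth is usually not a coherent crystal. We show that it is holonomic, in a sense parallel to the theory of $\mathcal D$-modules. The coefficients lie in a discrete valuation ring over the base prism in which no Frobenius iterate of the structure ideal vanishes. The main example is the Breuil--Kisin prism modulo $p$. We prove Bernstein's inequality, the finiteness of length of holonomic modules up to isogeny, and their stability under duality, smooth inverse images, and all proper direct images. No Frobenius structure is needed.
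\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The prismatic cohomology of B.~Bhatt and P.~Scholze \cite{BS} controls the \'etale, de Rham, and crystalline cohomology of a smooth $p$-adic formal scheme, torsion included, and its natural coefficients are the prismatic crystals. For a base prism over $\Z_p[[q-1]]$, T.~Tsuji \cite{Ts} describes these crystals and their cohomology by $q$-Higgs modules. They thus play the role of modules with integrable connection, and they have the same defect: their finiteness is lost under direct images by morphisms which are not smooth. Over the complex numbers the remedy is the theory of holonomic $\mathcal D$-modules. It rests on two theorems, Bernstein's inequality and the stability of holonomicity under direct images \cite{Bern}, \cite{Kas}.

Our purpose is to prove both theorems, the second for proper morphisms, for prismatic coefficients. The case of most interest for integral $p$-adic Hodge theory is that of coefficients modulo $p$. There the field of constants has characteristic $p$, and for crystalline differential operators over such a field Bernstein's inequality is false. For prismatic differential operators it turns out to be true.

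The closest earlier results are the following. Finiteness of direct images of crystals under proper \emph{smooth} morphisms is studied by Y.~Tian \cite{Ti}, by H.~Guo and E.~Reinecke \cite{GR}, and by H.~Guo and S.~Li \cite{GL}. N.~Kipp \cite{Ki} constructs six operations on large categories of solid modules. D.~Pentland \cite{Pe} introduces a category of Laurent crystals with unit Frobenius which are constructible along a normal crossings divisor, and shows its stability under strict log smooth proper morphisms. Prismatic differential operators are considered by M.~Gros, B.~Le Stum, and A.~Quir\'os \cite{GLQ}, and by A.~Ogus \cite{Og}. For coefficients of characteristic zero there are theories of holonomicity due to P.~Berthelot \cite{Bert} and to K.~Ardakov, A.~Bode, and S.~Wadsley \cite{AW}, \cite{ABW}. D.~Caro \cite{Ca} proved the stability conjectured by Berthelot for modules with Frobenius structure on projective formal schemes.

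We now formulate the results. Let $(R,\xi R)$ be a bounded prism. Let $V$ be a complete discrete valuation ring with uniformizer $\pi$ and perfect residue field $k$. We fix a ring homomorphism $R\to V$ which sends $p$ and $\xi$ into $\pi V$ and induces a surjection onto $k$. We call $V$ \emph{non-resonant} if
\begin{equation}\label{eq:nonres}
\varphi^n(\xi)\neq 0\ \text{ in } V\quad\text{for every } n\geq 0.
\end{equation}
Examples are $k[[u]]$ over a Breuil--Kisin prism $W(k)[[u]]$ of arbitrary ramification, $\F_p[[q-1]]$ over $\Z_p[[q-1]]$, and $W(k)$ over the crystalline prism.

All formal schemes below are smooth, separated, quasi-compact, and of pure relative dimension over $R/\xi R$. Let $\fX$ be one of relative dimension $d_{\fX}$, and let $\Delta_{\fX}$ be its sheaf of prismatic cohomology with coefficients in $V$. We call a $\pi$-complete $\Delta_{\fX}$-module \emph{coherent} if its reduction modulo $\pi$ has bounded coherent cohomology on $\fX_k$. A finite locally free crystal $\CE$ gives such a module $K(\CE)$, its derived projection to the Zariski topos. The usual direct image of $\CE$ under $f$ projects to $Rf_*K(\CE)$.

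We show in \S\ref{sec:coh} that a coherent module is locally a complex of finitely generated modules over a ring of operators which deforms the formal cotangent bundle of $\fX_k$. This provides a t-structure, with heart $\Coh(\fX)$ and cohomology functors $\CH^i$. It also provides an invariant $\dim K\leq 2d_{\fX}$, the dimension of the characteristic variety of $K$ modulo $\pi$-power torsion. We call $K$ \emph{holonomic} if $\dim K\leq d_{\fX}$.

\begin{theorem}[Theorem \ref{thm:Bernstein}, Corollary \ref{cor:length}]\label{main1}
Suppose that $V$ is non-resonant. Every object $K$ of $\Coh(\fX)$ which is not $\pi$-power torsion satisfies $\dim K\geq d_{\fX}$. Up to isogeny, the holonomic objects of $\Coh(\fX)$ form an abelian category with an exact duality, in which every object has finite length.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:direct}]\label{main2}
Suppose that $V$ is non-resonant. For every proper morphism $f\colon\fX\to\fY$ and every coherent $\Delta_{\fX}$-module $K$, we have
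$$\dim Rf_*K-d_{\fY}\leq \dim K-d_{\fX}.$$
In particular, $Rf_*$ preserves holonomic modules.
\end{theorem}

Condition \eqref{eq:nonres} is necessary in both theorems (Example \ref{ex:resonant}). For crystals we obtain the following consequence. The special fibre of $f$ is allowed to be nowhere smooth.

\begin{corollary}[Corollary \ref{cor:generic}]\label{main3}
Suppose that $V$ is non-resonant. Let $f\colon\fX\to\fY$ be proper and let $\CE$ be a finite locally free crystal on $\fX$. Then each $\CH^i(Rf_*K(\CE))$ has finite length up to isogeny. Over an open formal subscheme whose special fibre is dense in $\fY_k$, it is isogenous to the module attached to a finite locally free crystal with coefficients in $V$.
\end{corollary}

The difficulty can be seen for $V=\F_p[[q-1]]$ and the torus with coordinate $t$. The ring of operators is $D=V\langle t^{\pm1}\rangle[[\nabla]]$, where $\nabla=t\theta$ for the $q$-Higgs derivation $\theta$ of \cite{Ts}. The relation is
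$$\nabla t=t(q^p\nabla+[p]_q).$$
The direct image of the trivial crystal under $t\mapsto t^p$ has the summand $D/(q-1)^{p-1}\nabla^pD$ (Example \ref{ex:power}). Its reduction modulo $q-1$ has the largest possible support, and it becomes small only after torsion is removed. So Theorem \ref{main2} cannot be checked modulo $\pi$. Kashiwara's argument, which depends on the behavior of Lagrangian varieties in characteristic zero, is not available. Neither is Bernstein's filtration, because $D$ is complete.

For Theorem \ref{main1} we apply A.~Joseph's proof of Bernstein's inequality, which compares the ring with the endomorphisms of a finite piece of the module, to quotients of finite length. Isolating a coefficient of an operator of degree $L$ costs a power of $\pi$ with exponent $O(L\log L)$, and this loss is small enough. An estimate of the same kind is used by B.~Arsovski \cite{Ar} for the $p$-adic Kakeya problem. For Theorem \ref{main2} we prove that the relative de Rham complex is killed by a power of $\pi$ at every sufficiently generic point of the cotangent bundle of $\fY$. The Bockstein spectral sequence reduces this to complete local rings, where the variables can be integrated one at a time.

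\begin{remark}
We do not obtain all six operations. Direct images under open immersions and inverse images under closed immersions can leave the category of coherent modules. Nor do we claim that characteristic varieties are Lagrangian.
\end{remark}

Sections \ref{sec:quant} and \ref{sec:dil} collect the algebra that we need on deformations of commutative rings. In \S\ref{sec:ops} we introduce the rings of operators, using Drinfeld's formal group so that the base need not lie over $\Z_p[[q-1]]$. In \S\ref{sec:coh} we compare their modules with $\Delta_{\fX}$-modules. Theorem \ref{main1} is proved in \S\ref{sec:Bern}. The local vanishing result is proved in \S\ref{sec:local}, and Theorem \ref{main2} is deduced from it in \S\ref{sec:global}.

\section{Quantizations}\label{sec:quant}

For a complex $C$ of $V$-modules we put $\ov C=C\otimes^L_Vk$. The words \emph{torsion} and \emph{complete} mean $\pi$-power torsion and derived $\pi$-complete, and $\hot$ denotes the completed derived tensor product. Modules are right modules unless otherwise stated.

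\begin{definition}
A \emph{quantization} is a complete torsion free associative $V$-algebra $\CA$ such that $\ov\CA$ is commutative, noetherian, regular, and finite over its subring of $p$th powers.
\end{definition}

The following facts are standard (cf.~\cite[Chapter 1]{KS}). A quantization is noetherian of finite global dimension, and its finitely generated modules are $\pi$-adically complete and separated. Let $\Dfg(\CA)$ be the category of complexes with bounded finitely generated cohomology. A complete complex $M$ lies in $\Dfg(\CA)$ if and only if $\ov M$ lies in $\Dfg(\ov\CA)$. A homomorphism of quantizations which is flat modulo $\pi$ is flat.

For a finitely generated $\CA$-module $M$ with maximal torsion free quotient $L$, we put
$$\dim M=\dim\Supp_{\ov\CA}\ov L.$$
This is $-\infty$ if $M$ is torsion. If $\dim M\leq\delta$, we write $[M]_\delta$ for the effective $\delta$-dimensional cycle of $\ov L$ on $\Spec\ov\CA$. For $M\in\Dfg(\CA)$ we put $\dim M=\max_i\dim H^i(M)$.

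\begin{lemma}\label{lem:dim}
(1) For a finitely generated module $M$, both $\dim M$ and $[M]_\delta$ depend only on $M[1/\pi]$.

(2) For an exact sequence $0\to M'\to M\to M''\to0$ of finitely generated modules, we have $\dim M=\max(\dim M',\dim M'')$ and $[M]_\delta=[M']_\delta+[M'']_\delta$.

(3) For $M\in\Dfg(\CA)$, we have $\dim M\leq\dim\Supp H^*(\ov M)$.
\end{lemma}

\begin{proof}
(1) Any two finitely generated lattices in $M[1/\pi]$ are joined by a chain in which neighbors satisfy $\pi L\subset L'\subset L$. For such a pair, both $\ov L$ and $\ov{L'}$ are extensions of the two modules $L/L'$ and $L'/\pi L$.

(2) A lattice in $M[1/\pi]$ induces lattices in $M'[1/\pi]$ and $M''[1/\pi]$, and the three reductions form an exact sequence.

(3) The module $H^i(M)/\pi$ injects into $H^i(\ov M)$.
\end{proof}

Let $n\geq1$. If $a\in\CA$ is central modulo $\pi^n$, then $[a^p,b]\equiv pa^{p-1}[a,b]\equiv0$ modulo $\pi^{n+1}$ for all $b$. Hence
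\begin{equation}\label{eq:central}
a^{p^{n-1}}\text{ is central modulo }\pi^n\text{ for every }a\in\CA.
\end{equation}

Let $z$ be a prime ideal of $\ov\CA$. We localize $\CA/\pi^n$ at the central elements whose images lie outside $z$, and complete the resulting local ring at its maximal ideal. The inverse limit over $n$ is denoted by $\CA_z$. By \eqref{eq:central}, the topology used in the completion is defined by a centrally generated ideal, for which the Artin--Rees lemma holds. Both operations are therefore exact on finitely generated modules. So $\CA_z$ is a quantization, and its reduction is the completed local ring of $\ov\CA$ at $z$. The construction is functorial in $(\CA,z)$.

For a complex $C$ of $V$-modules, let $\beta_r(C)$ $(r\geq1)$ be the pages of its Bockstein spectral sequence. We have $\beta_1(C)=H^*(\ov C)$, the $r$th differential is determined by $C\otimes^L_VV/\pi^{r+1}$, and there is an exact couple
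$$\pi^{r-1}H^*(C)\xrightarrow{\ \pi\ }\pi^{r-1}H^*(C)\longrightarrow\beta_r(C)\longrightarrow\pi^{r-1}H^{*+1}(C).$$
Completion does not change $\beta_r(C)$, and a complete $\pi$-divisible module is zero. Hence
\begin{equation}\label{eq:Bock}
\parbox{0.8\textwidth}{$\beta_r(C)=0$ for some $r$ if and only if the cohomology of the completion of $C$ is killed by a power of $\pi$.}
\end{equation}

For commuting elements $a_1,\dots,a_e$ of $\CA$ and a complex $M$ of $\CA$-modules, $\Kos(a_1,\dots,a_e;M)$ denotes the homological Koszul complex of the multiplications by the $a_i$. It is in general not a complex of $\CA$-modules, but its reduction is a complex of $\ov\CA$-modules. We allow $e=0$.

\begin{lemma}\label{lem:Bock}
Put $C=\Kos(a_1,\dots,a_e;M)$ and $C_z=\Kos(a_1,\dots,a_e;M\otimes^L_{\CA}\CA_z)$. Write $S=\ov\CA$ and $T=\ov{\CA_z}$, and let $S^P$ and $T^P$ denote the subrings of $P$th powers. For each $r$ and every sufficiently large power $P$ of $p$, $\beta_r(C)$ is a subquotient of the $S^P$-module $H^*(\ov C)$, and
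$$\beta_r(C)\otimes_{S^P}T^P\xrightarrow{\ \cong\ }\beta_r(C_z).$$
\end{lemma}

\begin{proof}
We may assume that $M$ is a $K$-flat complex of free modules. The ring $T^P$ is the completed local ring of $S^P$ at the prime below $z$, so it is flat over $S^P$. Since $S$ is finite over $S^P$ and has the same spectrum, we have $S\otimes_{S^P}T^P=T$. This proves the claim for $r=1$. It also shows that the displayed isomorphism persists when $P$ is increased.

By \eqref{eq:central}, for large $P$ the $P$th powers in $\CA$ and in $\CA_z$ act on the complexes $C/\pi^{r+1}$ and $C_z/\pi^{r+1}$, respectively. So the $r$th differentials are linear over $S^P$ and $T^P$. The claim for $r+1$ now follows from that for $r$ by flatness.
\end{proof}

\section{Dilatations of quantizations}\label{sec:dil}

Let $\CA$ be a quantization. Let $\fa\subset\ov\CA$ be an ideal generated by a regular sequence such that $\ov\CA/\fa$ is regular. For an integer $m\geq3$, put $V'=V[\varpi]$ with $\varpi^m=\pi$, and let $J$ be the inverse image of $\fa$ in $\CA_1=\CA\otimes_VV'$. We define the \emph{dilatation} $\CA'$ of $\CA$ along $\fa$ to be the completion of the subring $\bigcup_n\varpi^{-n}J^n$ of $\CA_1[1/\pi]$.

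\begin{proposition}\label{prop:dil}
(1) The ring $\CA'$ is a quantization over $V'$ with $\CA'/\varpi=\gr_{\fa}\ov\CA$.

(2) Let $M$ be a finitely generated torsion free $\CA$-module. If $m$ is sufficiently large, there are a finitely generated torsion free $\CA'$-module $M'$ and an $\CA$-linear map $M\to M'$ with the following properties. We have $M'/\varpi=\gr_\fa\ov M$, the map $M\to M'/\varpi$ is the projection to $\gr^0_\fa\ov M$, and $(M\otimes^L_\CA\CA')[1/\pi]\cong M'[1/\pi]$.

(3) Suppose that $\fa$ lies in the Jacobson radical. For $M\in\Dfg(\CA)$ and sufficiently large $m$, we have $\dim(M\otimes^L_\CA\CA')=\dim M$.
\end{proposition}

\begin{proof}
(1) All commutators in $\CA_1$ lie in $\varpi^3\CA_1$. Hence $\gr_J\CA_1$ is commutative, and multiplication defines surjections
$$\mathrm{Sym}^n_{\ov\CA}\,\fa\longrightarrow J^n/\varpi J^{n-1}\longrightarrow\fa^n.$$
The composition is bijective because $\fa$ is generated by a regular sequence. Therefore $J^n\cap\varpi\CA_1=\varpi J^{n-1}$. This means that the symbol of $\varpi$ is a non-zero divisor of $\gr_J\CA_1$, with quotient the polynomial ring $\gr_\fa\ov\CA$ over $\ov\CA/\fa$. Thus $\gr_J\CA_1=(\gr_\fa\ov\CA)[\varpi]$. Finally, $\CA'/\varpi$ is the direct limit of the $J^n/J^{n+1}$ under multiplication by $\varpi$, and this is $\gr_\fa\ov\CA$.

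We record the following consequence. Let $n<m$, and let $a\in\CA$ have reduction in $\fa^n$, where $\fa^n=\ov\CA$ for $n\leq0$. Then $\varpi^{-n}a$ lies in $\CA'$, and its reduction is the class of $a$ in $\gr^n_\fa\ov\CA$.

(2) Take a graded free resolution of the extended Rees module $\bigoplus_{n\in\Z}\fa^n\ov M$, with terms of finite rank. It gives a free resolution $\ov L_\bullet$ of $\ov M$ whose basis vectors $b$ carry weights $n(b)\geq0$, equal to $0$ on $\ov L_0$. The coefficient of $b'$ in the differential of $b$ lies in $\fa^{n(b)-n(b')}$, and the associated graded complex resolves $\gr_\fa\ov M$. Since $M$ is torsion free, $\ov L_\bullet$ lifts to a free resolution $L_\bullet$ of $M$.

Let $g\geq1$ bound the global dimension of $\CA$, and let $m$ exceed all weights occurring in degrees $\leq g+1$. By the last remark in the proof of (1), the vectors $\varpi^{-n(b)}b$ span a complex $L'_{g+1}\to\dots\to L'_0$ of free $\CA'$-modules whose reduction is the graded complex above. By Nakayama's lemma it is exact in degrees $1,\dots,g$, and $M'=H_0(L'_\bullet)$ is torsion free with reduction $\gr_\fa\ov M$. This proves (2).

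(3) Apply (2) to the torsion free quotients of the $H^i(M)$. Then use Lemma \ref{lem:dim} (1) and the equality $\dim\gr_\fa N=\dim N$ for finitely generated $\ov\CA$-modules $N$.
\end{proof}

\section{Prismatic differential operators}\label{sec:ops}

We keep the notation $R\to V$ of the introduction. Condition \eqref{eq:nonres} is not needed before \S\ref{sec:Bern}.

Let $H$ be the prismatic envelope of $R\langle x^{\pm1}\rangle$, with $\delta(x)=0$, along $(\xi,x-1)$. Then $G=\Spf H$ is a flat commutative group over $\Spf R$, and $x$ is a character of $G$. We use the following result of V.~Drinfeld, specialized to $V$.

\begin{theorem}[{\cite[Theorem 2.7.5, Corollary 2.9.3]{Dr}}]\label{thm:Drinfeld}
The group $G$ is the Cartier dual of a one-dimensional formal group. Thus $\Hom_V(H\hot_RV,V)=V[[\nabla]]$, the module $H\otimes_RV/\pi^n$ is the continuous dual of $(V/\pi^n)[[\nabla]]$, and the comultiplication is a formal group law $F$ over $V$. If $s=\langle\nabla,x\rangle$, then $[p^n]_F(s)$ generates the ideal $\xi\varphi(\xi)\cdots\varphi^n(\xi)V$.
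\end{theorem}

Put $c_j=[j]_F(s)\in\pi V$ for $j\in\Z$. If $p^n$ divides $j$ exactly, then $c_j$ is a unit multiple of $c_{p^n}$. Since $F(y,c)-y$ is a unit multiple of $c$, we have
\begin{equation}\label{eq:diff}
(\nabla+_Fc_i)-(\nabla+_Fc_j)\in c_{i-j}\cdot V[[\nabla]]^\times.
\end{equation}

\begin{definition}
A \emph{chart} is an affine formal scheme $U$ over $R/\xi R$ with an \'etale morphism $(t_1,\dots,t_d)\colon U\to\Gm^d$. We write $A_U$ for the coordinate ring of $U_k$. A morphism $U\to Y$ between charts is \emph{monomial} if each coordinate of $Y$ pulls back to a Laurent monomial, possibly $1$, in the coordinates of $U$.
\end{definition}

A chart lifts uniquely to a $(p,\xi)$-completely \'etale algebra over $R\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$. With $\delta(t_i)=0$, this lifting is an object of the prismatic site of $U$ over $R$ which covers the final object \cite[\S11]{Ts}. Let $B_U(\bullet)$ be the completed scalar extension to $V$ of its \v Cech nerve, and put $B_U=B_U(0)$. Prismatic envelopes are invariant under \'etale maps \cite[\S4]{Ts}. So the ratios of the two copies of the coordinates identify $B_U(1)$ with $B_U\hot_RH^{\hot d}$. Hence $B_U(\bullet)$ is the nerve of an action of $G^d$ on $\Spf B_U$, given by $t_i\mapsto x_it_i$. This action is trivial modulo $\pi$.

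We define the ring of \emph{prismatic differential operators} on $U$ by
$$D_U=\Hom_{B_U}(B_U(1),B_U)=B_U[[\nabla_1,\dots,\nabla_d]],$$
with the product dual to the composition law of the groupoid. It is the completed smash product of $B_U$ and $V[[\nabla_1,\dots,\nabla_d]]$. Thus $D_U$ is a quantization with $\ov{D_U}=A_U[[\nabla_1,\dots,\nabla_d]]$, and
\begin{equation}\label{eq:comm}
\nabla_it_i=t_i(\nabla_i+_Fs),\qquad\nabla_it_j=t_j\nabla_i\quad(i\neq j).
\end{equation}
The natural left action identifies $B_U$ with $D_U/\sum_iD_U\nabla_i$. An invertible monomial change of coordinates amounts to an automorphism of $G^d$. It changes neither $D_U$ nor its augmented subring $V[[\nabla_1,\dots,\nabla_d]]$.

\begin{remark}
Over $\Z_p[[q-1]]$ one may take $F(y,z)=y+z+(q-1)yz$ and $s=[p]_q$ \cite[\S2.10]{Dr}. Then $c_j=[pj]_q$, and $t_i^{-1}\nabla_i$ is the $q$-Higgs derivation $\theta_i$ of \cite{Ts}.
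\end{remark}

We recall three facts from \cite[\S\S11--12]{Ts}, which are proved there for any base prism with principal ideal. They concern crystals on $U$ with coefficients in $V/\pi^n$.
\begin{enumerate}
\item[(C1)] Evaluation $\CF\mapsto\CF(B_U)$ identifies such crystals with stratified, that is $G^d$-equivariant, $B_U/\pi^n$-modules.
\item[(C2)] The cohomology of $\CF$ is computed by the \v Cech--Alexander complex $\CF(B_U(\bullet))$.
\item[(C3)] The linearization $\CL_n$ of $B_U/\pi^n$ is a crystal of algebras with value $B_U(1)/\pi^n$ and with cohomology $B_U/\pi^n$, concentrated in degree $0$.
\end{enumerate}

\section{Coherent modules over prismatic cohomology}\label{sec:coh}

Let $u$ be the projection from the prismatic topos of $\fX$ over $R$ to the Zariski topos. We put
$$\Delta_\fX=R\varprojlim_nRu_*(\CO_{\fX/R}\otimes_RV/\pi^n).$$
By (C2), this sheaf of $E_\infty$-algebras is the completed scalar extension to $V$ of the prismatic cohomology sheaf. By the Hodge--Tate comparison \cite[Theorem 6.3]{BS}, $\ov{\Delta_\fX}$ is an $\CO_{\fX_k}$-algebra whose cohomology is the exterior algebra $\Omega^*_{\fX_k}$.

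\begin{definition}
We write $\Dcoh(\fX)$ for the stable $\infty$-category of complete $\Delta_\fX$-modules $K$ such that $\ov K$ has bounded coherent cohomology over $\CO_{\fX_k}$. The \emph{support} of $K$ is that of $\ov K$.
\end{definition}

For a chart $U$ we put $\Delta_U=R\Gamma(U,\Delta_\fX)$. The functor $R\Gamma(U,-)$ identifies $\Dcoh(U)$ with the category of complete $\Delta_U$-modules whose reduction lies in $\Dfg(A_U)$. This can be checked modulo $\pi$, where it follows from quasi-coherence. Evaluation makes $B_U$ a $\Delta_U$-algebra, and we put
$$M_U(K)=\RHom_{\Delta_U}(B_U,R\Gamma(U,K)).$$
The next proposition is an analogue of the Koszul duality between $\mathcal D$-modules and modules over the de Rham complex \cite{Kap}.

\begin{proposition}\label{prop:Koszul}
(1) We have $B_U\hot_{\Delta_U}B_U=B_U(1)$ and $\RHom_{\Delta_U}(B_U,B_U)=D_U$.

(2) The functor $M_U$ is an equivalence $\Dcoh(U)\simeq\Dfg(D_U)$. Its inverse is
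$$M\longmapsto M\otimes^L_{D_U}B_U=\Kos(\nabla_1,\dots,\nabla_d;M).$$

(3) If $K\in\Dcoh(U)$ and $\ov K\cong A_U$ as a complex of $A_U$-modules, then $K\cong B_U$.
\end{proposition}

\begin{lemma}\label{lem:eval}
For a crystal $\CF$ on $U$ with coefficients in $k$, the natural map $R\Gamma(\CF)\otimes^L_{\ov{\Delta_U}}A_U\to\CF(B_U)$ is an isomorphism. If $\CF(B_U)$ is finitely generated, then $R\Gamma(\CF)$ is a perfect $\ov{\Delta_U}$-module.
\end{lemma}

\begin{proof}
By (C1) and Theorem \ref{thm:Drinfeld}, $\CF(B_U)$ is an $A_U$-module with commuting linear endomorphisms $\nabla_i$ which are locally nilpotent. If they vanish, then (C2) gives $R\Gamma(\CF)=\CF(B_U)\otimes^L_{A_U}\ov{\Delta_U}$. Both claims follow in this case, as $A_U$ is regular. In general we filter by the submodules killed by the powers of $(\nabla_1,\dots,\nabla_d)$. The complex in (C2) is exact in $\CF$ and commutes with filtered colimits, so the lemma follows.
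\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Koszul}]
We omit the subscript $U$.

(1) By (C3) and Lemma \ref{lem:eval} for $\CL_1$, the map $B\hot_\Delta B\to B(1)$ is an isomorphism modulo $\pi$, and hence an isomorphism. So $B(\bullet)$ is the completed \v Cech nerve of $\Delta\to B$. As $B(1)$ is the completion of a free $B$-module, we obtain $\RHom_\Delta(B,B)=\Hom_B(B(1),B)$, compatibly with products.

(2) Let $\langle B\rangle$ be the thick subcategory generated by $B$. By (1), $M_U$ is an equivalence from $\langle B\rangle$ to the category of perfect $D$-modules, which is $\Dfg(D)$. We must show that $\langle B\rangle=\Dcoh(U)$.

The sequence $0\to V\to H\hot_RV\xrightarrow{\nabla}H\hot_RV\to0$ is $G$-equivariant, and it is split exact over $V$. We take its $d$-fold tensor product and tensor with $B$. This gives compatible finite resolutions of the structure crystals modulo $\pi^n$ by finite sums of copies of $\CL_n$. By (C2) and (C3), we get $\Delta\in\langle B\rangle$.

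For any $\Delta$-module $K$, the composition map
$$M_U(K)\otimes^L_D\RHom_\Delta(K',B)\longrightarrow\RHom_\Delta(K',K)$$
is an isomorphism for $K'=B$, and hence for all $K'\in\langle B\rangle$. Taking $K'=\Delta$ gives $M_U(K)\otimes^L_DB\cong K$.

Now let $K$ be coherent, and put $M=M_U(K)$. Then $M$ is complete. Its reduction $\ov M=\RHom_{\ov\Delta}(A,\ov K)$ is derived complete for $(\nabla_1,\dots,\nabla_d)$, because each $\nabla_i$ acts as zero on $A$. Since $\ov M\otimes^L_{\ov D}A=\ov K$ lies in $\Dfg(A)$, we get $\ov M\in\Dfg(\ov D)$. Hence $M\in\Dfg(D)$ and $K\in\langle B\rangle$.

(3) We have $M_U(K)\otimes^L_DA\cong A$. So $M_U(K)\cong D$ by Nakayama's lemma.
\end{proof}

By (3), the modules $B_U$ attached to two systems of coordinates on $U$ are isomorphic over $\Delta_U$. Any isomorphism identifies the two rings $D_U$ and the two functors $M_U$. Hence the t-structure transported from $\Dfg(D_U)$ and the number $\dim M_U(K)$ do not depend on the coordinates.

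For an affine open $U'\subset U$, the homomorphism $D_U\to D_{U'}$ is flat. We have $M_{U'}(K)=M_U(K)\otimes^L_{D_U}D_{U'}$, since this is true for $K=B_U$. So the t-structures glue. Every maximal ideal of $\ov{D_U}$ contains the $\nabla_i$, and the completed local rings at the closed points of $U'_k$ are the same for $U$ and $U'$. So the dimension can be computed on any covering by charts.

\begin{definition}
We write $\Coh(\fX)$ for the heart of this t-structure on $\Dcoh(\fX)$ and $\CH^i$ for its cohomology functors. We put $\dim K=\max_U\dim M_U(K)$, where $U$ runs over the charts open in $\fX$. We call $K$ \emph{holonomic} if $\dim K\leq d_\fX$.
\end{definition}

By Lemma \ref{lem:dim}, the holonomic objects of $\Coh(\fX)$ form a Serre subcategory $\Hol(\fX)$. Its quotient by the torsion objects is the isogeny category $\Hol(\fX)[1/\pi]$.

A \emph{finite locally free $V$-crystal} $\CE$ is a compatible system of finite locally free crystals $\CE_n$ of $\CO_{\fX/R}\otimes_RV/\pi^n$-modules. Every finite locally free crystal of $\CO_{\fX/R}$-modules defines one. We put $K(\CE)=R\varprojlim_nRu_*\CE_n$.

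\begin{proposition}\label{prop:crystal}
The functor $\CE\mapsto K(\CE)[d_\fX]$ is fully faithful from finite locally free $V$-crystals to $\Hol(\fX)$. An object $K$ of $\Coh(\fX)$ lies in its essential image if $\fX$ is covered by charts $U$ with the following property: $M_U(K)$ is torsion free, and its reduction is finite projective over $A_U$ and killed by a power of $(\nabla_1,\dots,\nabla_d)$.
\end{proposition}

\begin{proof}
We work on a chart and omit $U$. The $D$-dual of $M_U(\Delta)$ is $\RHom_\Delta(\Delta,B)=B$. So the Koszul resolution of $B$ gives
\begin{equation}\label{eq:unit}
M_U(\Delta)\cong\Bigl(D/\sum_i\nabla_iD\Bigr)[-d].
\end{equation}
If $\ov K$ is a perfect $\ov\Delta$-module, it follows that
\begin{equation}\label{eq:perfect}
\ov{M_U(K)}\cong\ov K\otimes^L_{\ov\Delta}A[-d]
\end{equation}
as complexes of $A$-modules. Moreover $K$ is then the totalization of $K\hot_\Delta B(\bullet)$, since this is true for $\Delta$ and can be checked modulo $\pi$.

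By Lemma \ref{lem:eval}, these remarks apply to $K=K(\CE)$, and $K\hot_\Delta B(\bullet)=\CE(B(\bullet))$. This proves full faithfulness. By \eqref{eq:perfect}, $\ov{M_U(K)}$ is a finite $A$-module placed in degree $d$. So $K[d]$ lies in $\Hol(U)$.

Conversely, let $K$ be as in the statement. Then $\ov{M_U(K)}$ lies in the thick subcategory generated by $\ov D/(\nabla_1,\dots,\nabla_d)$. By \eqref{eq:unit}, $\ov K$ is perfect over $\ov\Delta$. By \eqref{eq:perfect}, $K[-d]\hot_\Delta B$ is a finite projective $B$-module in degree $0$. Its natural stratification defines a crystal $\CE$ with $K(\CE)=K[-d]$. These crystals glue by full faithfulness.
\end{proof}

For a morphism $f\colon\fX\to\fY$, the map $\Delta_\fY\to Rf_*\Delta_\fX$ makes $Rf_*K$ a $\Delta_\fY$-module. It is coherent if $K$ is coherent and $f$ is proper on the support of $K$. For a $\Delta_\fY$-module $K$ we put $f^*K=f^{-1}K\hot_{f^{-1}\Delta_\fY}\Delta_\fX$.

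A monomial morphism of charts $U\to Y$ lifts to a morphism of prisms, equivariant for a homomorphism $G^{d_U}\to G^{d_Y}$. By Proposition \ref{prop:Koszul} (1), the $(D_U,D_Y)$-bimodule
$$D_{U\to Y}=\RHom_{\Delta_Y}(B_Y,B_U)=\Hom_{B_Y}(B_Y(1),B_U)=B_U[[\nabla_{Y,1},\dots,\nabla_{Y,d_Y}]]$$
is concentrated in degree $0$. The operators $\nabla_{U,i}$ act on its element $1$ through the homomorphism of power series rings induced by $G^{d_U}\to G^{d_Y}$. For $K\in\Dcoh(U)$, composition gives an isomorphism of complexes of $D_Y$-modules
\begin{equation}\label{eq:transfer}
M_U(K)\otimes^L_{D_U}D_{U\to Y}\xrightarrow{\ \cong\ }\RHom_{\Delta_Y}(B_Y,R\Gamma(U,K)),
\end{equation}
because it does so for $K=B_U$.

We call $U$ a \emph{relative chart of dimension $e$} over $Y$ if its coordinates consist of $e$ functions $x_1,\dots,x_e$ followed by the coordinates of $Y$. Let $\nabla_1,\dots,\nabla_e$ be the operators attached to the $x_i$. There is then a ring homomorphism $D_Y\to D_U$ whose image commutes with $x_i$ and $\nabla_i$ for $i\leq e$, and
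\begin{equation}\label{eq:relative}
D_{U\to Y}=D_U/\sum_{i\leq e}D_U\nabla_i.
\end{equation}

\begin{proposition}\label{prop:easy}
(1) If $f\colon\fX\to\fY$ is a closed immersion and $K\in\Dcoh(\fX)$, then $\dim Rf_*K-d_\fY\leq\dim K-d_\fX$.

(2) If $f$ is smooth and $K\in\Dcoh(\fY)$, then $f^*K$ is coherent and $\dim f^*K-d_\fX\leq\dim K-d_\fY$.
\end{proposition}

\begin{proof}
We work locally. Both functors are $V$-linear. So for the inequalities we may assume that $K$ corresponds to a torsion free module $M$, and use Lemma \ref{lem:dim} (3).

(1) Choose a chart $Y$ of $\fY$ in which $\fX$ is the chart $U$ defined by $t_j=1$ for $j>d_\fX$. By \eqref{eq:transfer}, the reduction of $M_Y(Rf_*K)$ is $\ov M[[\nabla_j\,;\,j>d_\fX]]$. Its dimension is $\dim M+d_\fY-d_\fX$.

(2) Let $U$ be a relative chart of dimension $e$ over $Y$. By the Hodge--Tate comparison, $\ov{\Delta_U}$ is a finite sum of shifts of $\ov{\Delta_Y}\otimes_{A_Y}A_U$ as a module over this algebra. So $f^*$ preserves coherence. The $D_U$-dual of $M_U(f^*B_Y)$ is $D_{U\to Y}$. Hence \eqref{eq:relative} gives
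$$M_U(f^*K)=M\otimes^L_{D_Y}\Bigl(D_U/\sum_{i\leq e}\nabla_iD_U\Bigr)[-e].$$
Modulo $\pi$, this is a shift of the flat scalar extension of $\ov M$ along $A_Y[[\nabla_Y]]\to A_U[[\nabla_Y]]$. It raises the dimension by at most $e$.
\end{proof}

\section{Bernstein's inequality}\label{sec:Bern}

From now on we assume that $V$ is non-resonant, except in Example \ref{ex:resonant}. By Theorem \ref{thm:Drinfeld}, this means that $c_j\neq0$ for all $j\neq0$.

\begin{theorem}\label{thm:Bernstein}
If $K\in\Coh(\fX)$ is not torsion, then $\dim K\geq d_\fX$.
\end{theorem}

\begin{lemma}\label{lem:growth}
Let $v$ be the valuation of $V$. Then $\sum_{0<j<L}v(c_j)=O(L\log L)$.
\end{lemma}

\begin{proof}
Put $a_n=v(\varphi^n(\xi))<\infty$. By Theorem \ref{thm:Drinfeld}, the sum equals $\sum_{n\geq0}\lfloor(L-1)/p^n\rfloor a_n$. So it suffices to show $a_n=O(p^n)$.

As $\delta(\xi)$ is a unit, $\varphi^{n+1}(\xi)-\varphi^n(\xi)^p$ is a unit multiple of $p$. If $p=0$ in $V$, then $a_n=p^na_0$. Otherwise $a_{n+1}=\min(pa_n,v(p))$ unless $pa_n=v(p)$. In that exceptional case $a_{n+1}\geq v(p)$, and all later terms equal $v(p)$. So the sequence is bounded when $p\neq0$ in $V$.
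\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bernstein}]
We may assume $d=d_\fX>0$. Let $M$ be a non-zero finitely generated torsion free $D_U$-module, and put $\delta=\dim M$. Choose a maximal ideal $\fm$ in the support of $\ov M$. After shrinking $U$, it is generated by a regular sequence. We apply Proposition \ref{prop:dil} (2) with $\fa=\fm$ and obtain $V'$, $J$, and $M'$. Put $D=D_U\otimes_VV'$. Normalize $v$ by $v(\varpi)=1$, and put $\lambda(L)=\sum_{0<j<L}v(c_j)$.

For $N\geq1$, let $W_N$ be the image of $M\otimes_VV'$ in $M'/\varpi^N$. It is a $D$-module killed by $J^N$. So its minimal number $r_N$ of generators over $V'$ satisfies
\begin{equation}\label{eq:HS}
r_N\leq\dim_k(\ov M/\fm^N\ov M)=O(N^\delta).
\end{equation}
Let $\mathfrak b$ be the annihilator of $W_N$, a two-sided ideal of $D$. Since $M'$ is torsion free and $M\to M'/\varpi$ is non-zero, we have $\mathfrak b\cap V'=\varpi^NV'$.

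Fix $L\geq2$ and put $\Sigma=\{0,\dots,L-1\}^d$. Consider an element
$$h=\sum_{a\in\Sigma}t^ah_a\in\mathfrak b,\qquad h_a=\sum_{b\in\Sigma}h_{a,b}\nabla^b,\quad h_{a,b}\in V'.$$
We claim that
\begin{equation}\label{eq:coeff}
v(h_{a,b})\geq N-4d\lambda(L)\quad\text{for all }a,b\in\Sigma.
\end{equation}

Put $y_{i,j}=\nabla_i+_Fc_j$. For $a\in\Sigma$, put
$$\gamma_a=\prod_{i=1}^d\ \prod_{\substack{0\leq j<L\\ j\neq a_i}}(y_{i,a_i}-y_{i,j}).$$
By \eqref{eq:diff}, $\gamma_a$ divides $\varpi^{2d\lambda(L)}$ in $V'[[\nabla_1,\dots,\nabla_d]]$.

The operator $h\mapsto\nabla_ih-hy_{i,j}$ preserves $\mathfrak b$. By \eqref{eq:comm}, it multiplies the coefficient of $t^{a'}$ by $y_{i,a'_i}-y_{i,j}$ for every $a'$. Fix $a$, and apply these operators for all $i$ and all $j\neq a_i$ with $0\leq j<L$. Only the term $t^ah_a\gamma_a$ survives. Hence $g=\varpi^{2d\lambda(L)}h_a$ lies in $\mathfrak b$.

For $l\in\Sigma$, the element $t^{-l}gt^l=g(y_{1,l_1},\dots,y_{d,l_d})$ also lies in $\mathfrak b$. Lagrange's interpolation formula in indeterminates $Z_1,\dots,Z_d$ reads
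$$g(Z)=\sum_{l\in\Sigma}\gamma_l^{-1}\,g(y_{1,l_1},\dots,y_{d,l_d})\prod_{i=1}^d\ \prod_{\substack{0\leq j<L\\ j\neq l_i}}(Z_i-y_{i,j}).$$
So every coefficient of $\varpi^{2d\lambda(L)}g$ lies in $\mathfrak b\cap V'$. This proves \eqref{eq:coeff}.

Now take $N=8d\lambda(L)$. By \eqref{eq:coeff}, the $V'$-submodule of $\End_{V'}(W_N)$ spanned by the $L^{2d}$ operators $t^a\nabla^b$ has length at least $L^{2d}N/2$. The length of $\End_{V'}(W_N)$ is at most $Nr_N^2$. By \eqref{eq:HS} and Lemma \ref{lem:growth}, we obtain
$$L^{2d}\leq2r_N^2=O\bigl((L\log L)^{2\delta}\bigr).$$
Letting $L$ tend to infinity gives $\delta\geq d$.
\end{proof}

\begin{corollary}\label{cor:length}
(1) Every object of $\Hol(\fX)[1/\pi]$ has finite length.

(2) The functor $\DD K=R\mathcal{H}om_{\Delta_\fX}(K,\Delta_\fX)[2d_\fX]$ is a duality of $\Dcoh(\fX)$. It induces an exact duality of $\Hol(\fX)[1/\pi]$.
\end{corollary}

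\begin{proof}
Put $d=d_\fX$.

(1) Fix a finite covering by charts $U$, and take the sum of all multiplicities of the cycles $[M_U(K)]_d$. This integer is additive by Lemma \ref{lem:dim}. It is positive on non-zero objects by Theorem \ref{thm:Bernstein}.

(2) We work on a chart and omit $U$. The exterior product is a perfect pairing. So the truncation map $\ov\Delta\to\Omega^d_A[-d]$ induces an isomorphism of $\ov\Delta$-modules $\ov\Delta\cong\RHom_A(\ov\Delta,\Omega_A^d[-d])$. Hence $\ov{\DD K}=\RHom_A(\ov K,\Omega^d_A[d])$. This proves coherence and biduality. It also gives $\DD B\cong B[d]$ by Proposition \ref{prop:Koszul} (3). Therefore
$$M_U(\DD K)=\RHom_\Delta(K,\DD B)\cong\RHom_D(M_U(K),D)[d],$$
where the right module structure comes from an anti-automorphism of $D$.

Let $M$ be torsion free with $\dim M\leq d$. The module $\Ext^i_D(M,D)/\pi$ injects into $\Ext^i_{\ov D}(\ov M,\ov D)$. The ring $\ov D$ is regular, and all its maximal ideals have height $2d$. So the latter module vanishes for $i<d$ and has dimension at most $2d-i$. Hence $\Ext^i_D(M,D)$ is zero for $i<d$ and holonomic for $i=d$. For $i>d$ it is torsion by Theorem \ref{thm:Bernstein}.
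\end{proof}

\section{Direct images: Local case}\label{sec:local}

We fix a chart $Y$ of dimension $d$ and an integer $m\geq3$. For a relative chart $U$ of dimension $e$ over $Y$, let $\CA_U$ be the dilatation of $D_U$ along the ideal generated by the $d$ operators $\nabla_{Y,j}$. By Proposition \ref{prop:dil} (1), its reduction is
$$A_U[[\nabla_1,\dots,\nabla_e]][W_1,\dots,W_d],\qquad W_j=\nabla_{Y,j}/\varpi.$$
In this section quantizations and reductions are taken over $V'$.

The reduction $\Lambda=A_Y[W_1,\dots,W_d]$ of $\CA_Y$ is of finite type over $k$; this is the purpose of the dilatation. For $\eta\in\Spec\Lambda$, let $U_\eta$ be the fibre over $\eta$ of the closed subscheme $\Spec A_U[W_1,\dots,W_d]$ defined by $\nabla_1=\dots=\nabla_e=0$. It is \'etale over $\Gm^e$ over the residue field $\kappa(\eta)$.

For a complex $M$ of $\CA_U$-modules, we abbreviate $\Kos(\nabla_1,\dots,\nabla_e;M)$ to $\Kos(M)$. It is a complex of $\CA_Y$-modules. It computes the derived tensor product of $M$ with $V$ over $V[[\nabla_1,\dots,\nabla_e]]$. So, up to quasi-isomorphism, it is unaffected by invertible monomial changes of $x_1,\dots,x_e$.

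\begin{proposition}\label{prop:local}
Let $M\in\Dfg(\CA_U)$, and let $\eta\in\Spec\Lambda$ satisfy $\dim\Lambda/\eta>\dim M-e$. Then the cohomology of $\Kos(M)\hot_{\CA_Y}\CA_{Y,\eta}$ is killed by a power of $\pi$.
\end{proposition}

\begin{lemma}\label{lem:point}
Let $\eta\in\Spec\Lambda$, and let $z$ be a closed point of $U_\eta$. Let $M$ be a finitely generated $\CA_{U,z}$-module with $\dim M<e$. Then the cohomology of $\Kos(M)$ is killed by a power of $\pi$.
\end{lemma}

\begin{proof}
We use induction on $e$. The claim is clear for torsion modules, and this covers the case $e=0$. Assume that $e\geq1$ and that $M$ is non-zero and torsion free.

We first choose suitable coordinates. The ring $\widehat\CO_{U_\eta,z}$ is a quotient of $\ov{\CA_{U,z}}$ and has dimension $e$. As $\dim M<e$, some element $g$ of the annihilator of $\ov M$ has non-zero image in it. A geometric point over $z$, with residue field $\kappa$, gives an injection
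$$\widehat\CO_{U_\eta,z}\longrightarrow\kappa[[w_1,\dots,w_e]],\qquad x_i\longmapsto x_i(z)(1+w_i).$$
For $i<e$, the elements $w_i-w_e^{p^n}$ $(n\geq0)$ are pairwise non-associate primes, so only finitely many of them divide a given non-zero series. Hence we can choose $n_1,\dots,n_{e-1}$ successively so that $g$ remains non-zero under the substitution $w_i=w_e^{p^{n_i}}$ $(i<e)$. Since $\kappa$ has characteristic $p$, this substitution makes the functions $x_ix_e^{-p^{n_i}}$ constant. We take these functions as our new coordinates $x_1,\dots,x_{e-1}$, and we keep $x_e$.

Put $U'=\Gm^{e-1}\times Y$. Then $U$ is a relative chart of dimension $1$ over $U'$. Let $z'$ be the image of $z$ in $U'_\eta$. The quotient of $\ov{\CA_{U,z}}$ by $z'$ and $\nabla_e$ is the completed local ring at $z$ of the fibre of $U_\eta\to U'_\eta$. It is a discrete valuation ring with residue field finite over $\kappa(z')$. The substitution above factors through it, so $g$ is non-zero in it. Therefore $\ov M/(z',\nabla_e)\ov M$ has finite dimension over $\kappa(z')$.

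Consider the quantization $\CB=\CA_{U',z'}[[T]]$, where $T$ is a central variable. It acts on $M$ through $T\mapsto\nabla_e$. By the topological Nakayama lemma, $\ov M$ is finite over $\ov\CB$, and hence $M$ is finite over $\CB$. The dimension of $M$ over $\CB$ equals its dimension over $\CA_{U,z}$, because the quotient of $\ov{\CA_{U,z}}$ by the annihilator of $\ov M$ is finite over $\ov\CB$.

We next show that $\nabla_e$ is injective on $M$. Let $Q$ be its kernel. The unit $x_e$ commutes with the image of $\CA_{U',z'}$. So $Qx_e^{-j}$ is a $\CB$-submodule of $M$ for every $j\in\Z$, and by \eqref{eq:comm}, $T$ acts on it by the scalar $c_j$. These scalars are pairwise distinct by \eqref{eq:diff} and non-resonance. As $M$ is torsion free, the sum $\sum_jQx_e^{-j}$ is direct. Since $M$ is a noetherian $\CB$-module, this forces $Q=0$.

We obtain an exact sequence of $\CB$-modules
$$0\longrightarrow M\xrightarrow{\ T\ }M\longrightarrow M''\longrightarrow0.$$
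By Lemma \ref{lem:dim} (2), the cycle of $M''$ in dimension $\dim M$ vanishes. So $M''$ is a finitely generated $\CA_{U',z'}$-module with $\dim M''<e-1$. The complex $\Kos(\nabla_1,\dots,\nabla_e;M)$ is quasi-isomorphic to $\Kos(\nabla_1,\dots,\nabla_{e-1};M'')$. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By d\'evissage we may assume that $M$ is a torsion free module. Put $C=\Kos(M)$. By Lemma \ref{lem:Bock}, $\beta_r(C)$ is a finitely generated module over a subring of $P$th powers of $\ov{\CA_U}$. Its support is therefore a closed subset $S_r$ of $\Spec A_U[W_1,\dots,W_d]$. These subsets decrease with $r$. We fix $r$ such that $S_{r'}=S_r$ for all $r'\geq r$.

Let $\eta'$ be a prime ideal contained in $\eta$. We claim that $S_r$ does not meet $U_{\eta'}$. Otherwise it contains a closed point $z$ of $U_{\eta'}$. The field $\kappa(z)$ is finite over $\kappa(\eta')$, so
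$$\dim\ov{\CA_U}/z=\dim\Lambda/\eta'>\dim M-e.$$
Hence $M_z=M\otimes_{\CA_U}\CA_{U,z}$ has dimension less than $e$. By Lemma \ref{lem:point}, $\beta_{r'}(\Kos(M_z))=0$ for large $r'$. By Lemma \ref{lem:Bock} and faithful flatness of completion, we get $z\notin S_{r'}$. This is a contradiction.

It follows that the localization of $\beta_r(C)$ at $\eta$, as a module over $\Lambda^P$, is zero. We apply Lemma \ref{lem:Bock} once more, now to the complex $C$ of $\CA_Y$-modules and the empty sequence of operators. It gives $\beta_r(C\otimes^L_{\CA_Y}\CA_{Y,\eta})=0$. The proposition follows from \eqref{eq:Bock}.
\end{proof}

\section{Direct images: Global case}\label{sec:global}

\begin{theorem}\label{thm:direct}
Let $f\colon\fX\to\fY$ be a morphism, and let $K\in\Dcoh(\fX)$. Suppose that $f$ is proper on the support of $K$. Then $Rf_*K$ is coherent, and
$$\dim Rf_*K-d_\fY\leq\dim K-d_\fX.$$
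\end{theorem}

\begin{proof}
Coherence was observed in \S\ref{sec:coh}. We factor $f$ through its graph in $\fX\times\fY$. By Proposition \ref{prop:easy} (1), we may then assume that $f$ is smooth, say of relative dimension $e$. We may also assume that $\fY$ is a chart $Y$.

Cover $\fX$ by finitely many relative charts over $Y$. Since $\fX$ is separated, their intersections are again relative charts. Below, $U$ runs over these finitely many intersections. The complex $N=M_Y(Rf_*K)\in\Dfg(D_Y)$ is a finite homotopy limit of the complexes
$$N_U=\RHom_{\Delta_Y}(B_Y,R\Gamma(U,K))\cong M_U(K)\otimes^L_{D_U}D_{U\to Y}$$
of \eqref{eq:transfer}. Choose $m$ so large that Proposition \ref{prop:dil} (3) applies to $N$ and to every $M_U(K)$. Put
$$N'=N\otimes^L_{D_Y}\CA_Y,\qquad M'_U=M_U(K)\otimes^L_{D_U}\CA_U.$$
Then $\dim N'=\dim N$ and $\dim M'_U\leq\dim K$.

By \eqref{eq:relative} there is a natural map of bimodules
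$$D_{U\to Y}\hot_{D_Y}\CA_Y\longrightarrow\CA_U/\sum_{i\leq e}\CA_U\nabla_i.$$
It is an isomorphism, because modulo $\varpi$ it is the identity of $A_U[W_1,\dots,W_d]$. Since $M_U(K)$ is perfect, we obtain $N_U\hot_{D_Y}\CA_Y\cong\Kos(M'_U)$. Thus $N'$ is a finite homotopy limit of the complexes $\Kos(M'_U)$.

Let $\eta\in\Spec\Lambda$ satisfy $\dim\Lambda/\eta>\dim K-e$. By Proposition \ref{prop:local}, the cohomology of $N'\otimes^L_{\CA_Y}\CA_{Y,\eta}$ is killed by a power of $\pi$. Let $L$ be the torsion free quotient of some $H^i(N')$. By flatness, $L\otimes_{\CA_Y}\CA_{Y,\eta}$ is both torsion and torsion free, so it is zero. Hence $\eta$ is not in the support of $L/\varpi$. This proves $\dim N'\leq\dim K-e$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $f\colon\fX\to\fY$ be proper. Let $K\in\Dcoh(\fX)$ be holonomic, for example $K=K(\CE)$ for a finite locally free $V$-crystal $\CE$.

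(1) Each $\CH^i(Rf_*K)$ is holonomic and has finite length in $\Hol(\fY)[1/\pi]$.

(2) There is an open formal subscheme $\fY^\circ\subset\fY$, with special fibre dense in $\fY_k$, with the following property. For each $i$, the torsion free quotient of $\CH^i(Rf_*K)|_{\fY^\circ}$ is isomorphic to $K(\CE^i)[d_\fY]$ for a finite locally free $V$-crystal $\CE^i$ on $\fY^\circ$.
\end{corollary}

\begin{proof}
The claim (1) follows from Proposition \ref{prop:crystal}, Theorem \ref{thm:direct}, and Corollary \ref{cor:length}.

For (2), let $Y$ be a chart of dimension $d$ with $Y_k$ irreducible. Let $M$ be a finitely generated torsion free $D_Y$-module with $\dim M\leq d$. The prime ideal $\fp=(\nabla_1,\dots,\nabla_d)$ of $\ov{D_Y}$ has quotient of dimension $d$. So $\ov M_\fp$ has finite length, and some $\fp^n\ov M$ is killed by a power series $g\notin\fp$.

Shrink $Y$ so that the constant term of $g$ becomes invertible. Then $g$ is a unit, and $\fp^n\ov M=0$. In particular $\ov M$ is finite over $A_Y$, and it is free after a further shrinking. We conclude by Proposition \ref{prop:crystal}.
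\end{proof}

\begin{example}\label{ex:power}
Torsion has to be discarded in the definition of dimension. Let $V=\F_p[[q-1]]$ over $\Z_p[[q-1]]$, and let $f\colon U=\Gm\to Y=\Gm$ be the $p$th power map. Then $D_{U\to Y}=\bigoplus_{0\leq j<p}t^jD_Y$, and
$$\nabla_U\cdot t^j=t^j\bigl([p]_F(\nabla)+_Fc_j\bigr).$$
Here $[p]_F(\nabla)=(q-1)^{p-1}\nabla^p$, and $c_j$ is a unit multiple of $(q-1)^{p-1}$ for $0<j<p$. By \eqref{eq:unit} and \eqref{eq:transfer},
$$M_Y(Rf_*\Delta_U[1])\cong D_Y/(q-1)^{p-1}\nabla^pD_Y\ \oplus\ \bigl(D_Y/(q-1)^{p-1}\bigr)^{\oplus(p-1)}.$$
The reduction of this module has two-dimensional support. Its torsion free quotient is $D_Y/\nabla^pD_Y$, which corresponds to a crystal of rank $p$.
\end{example}

\begin{example}\label{ex:resonant}
Suppose that $\varphi^n(\xi)=0$ in $V$ for some $n$. Then $c_{p^n}=0$, so $t^{p^n}$ is central in the ring $D$ of the chart $\Gm$. The module
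$$Q=D/\bigl((t^{p^n}-1)D+\nabla D\bigr)$$
is free over $V$ with basis $t^j$ $(0\leq j<p^n)$. Thus $\dim Q=0$, and Theorem \ref{main1} fails.

The corresponding $\Delta$-module is supported at $t=1$, so it extends by zero to $\mathbb P^1$. For $Y=\Gm$, the module $Q\otimes_VD_Y$ likewise defines an object of dimension $2$ on $\mathbb P^1\times Y$, which is holonomic. The top cohomology of its direct image to $Y$ is $(Q/Q\nabla)\otimes_VD_Y$. As $t^j\nabla=c_{-j}t^j$ in $Q$, this has the direct summand $D_Y$, of dimension $2$. So Theorem \ref{main2} fails as well.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABW} K.~Ardakov, A.~Bode, and S.~Wadsley, \emph{$\mathcal D$-modules on rigid analytic spaces III: Weak holonomicity and operations}, arXiv:1904.13280.

\bibitem{AW} K.~Ardakov and S.~Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. \textbf{178} (2013).

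\bibitem{Ar} B.~Arsovski, \emph{The $p$-adic Kakeya conjecture}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem{Bern} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972).

\bibitem{Bert} P.~Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\mathcal D$-modules}, Ast\'erisque \textbf{279} (2002).

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem{Ca} D.~Caro, \emph{Stabilit\'e de l'holonomie sur les vari\'et\'es quasi-projectives}, arXiv:0810.0304.

\bibitem{Dr} V.~Drinfeld, \emph{A $1$-dimensional formal group over the prismatization of $\Spf\Z_p$}, arXiv:2107.11466.

\bibitem{GLQ} M.~Gros, B.~Le Stum, and A.~Quir\'os, \emph{Twisted differential operators of negative level and prismatic crystals}, arXiv:2010.04433.

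\bibitem{GL} H.~Guo and S.~Li, \emph{Frobenius height of prismatic cohomology with coefficients}, preprint, 2023.

\bibitem{GR} H.~Guo and E.~Reinecke, \emph{A prismatic approach to crystalline local systems}, Invent. Math. \textbf{236} (2024).

\bibitem{Kap} M.~Kapranov, \emph{On DG-modules over the de Rham complex and the vanishing cycles functor}, Algebraic Geometry (Chicago, 1989), Lecture Notes in Math. \textbf{1479}, Springer, 1991.

\bibitem{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).

\bibitem{Ki} N.~Kipp, \emph{A six-functor formalism for syntomic cohomology}, arXiv:2608.15744.

\bibitem{Og} A.~Ogus, \emph{Crystalline prisms: Reflections and diffractions, present and past}, arXiv:2204.06621.

\bibitem{Pe} D.~Pentland, \emph{A prismatic Riemann--Hilbert correspondence}, arXiv:2610.20466.

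\bibitem{Ti} Y.~Tian, \emph{Finiteness and duality for the cohomology of prismatic crystals}, J. Reine Angew. Math. \textbf{800} (2023).

\bibitem{Ts} T.~Tsuji, \emph{Prismatic crystals and $q$-Higgs fields}, arXiv preprint, March 2024.

\end{thebibliography}

\end{document}
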